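\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\A}{{\mathcal A}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\Loop}{{\mathcal L}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\p}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\lb}[2]{[{#1}_\lambda{#2}]}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\PGL}{\mathbf{PGL}}

\title{Forms of the $N=2$ and $N=4$ Conformal Superalgebras:\\
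an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent{\bf Abstract.} We give a short proof of the theorem of Kac, Lau
and Pianzola that classifies the forms and twisted loop algebras of the
$N=2$ and $N=4$ conformal superalgebras. Both automorphism groups are found
at once by following a single odd element, and the rest is linear algebra
over Laurent polynomials.
\end{small}

{\small\tableofcontents}

\setcounter{section}{-1}
\section{Introduction}

In the loop construction of affine Kac-Moody algebras, twisting by an inner
automorphism produces nothing new. Schwimmer and Seiberg \cite{SS} found that
superconformal algebras behave differently. For $N=2$ their list does reduce
to two algebras, one for each component of the automorphism group. For $N=4$
the group is connected, and yet the list is infinite.

Kac, Lau and Pianzola \cite{KLP} accounted for this by working over the
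differential rings $R=k[t^{\pm1}]$ and $S=k[t^q\mid q\in\Q]$. Let $\A$ be the
$N=2$ or the $N=4$ conformal superalgebra. They proved that every $S/R$-form
of $\A\ot_kR$ is a twisted loop algebra, and that isomorphism of these loop
algebras over $k$ is equivalent to isomorphism over $R$. There are two
classes for $N=2$. For $N=4$ the classes correspond to the conjugacy classes
of elements of finite order in $\PGL_2(k)$. Our purpose is to prove all of
this (Theorem \ref{main}) by a shorter route.

The argument of \cite{KLP} has three parts. First, the group $\Aut(\A\ot S)$
is computed generator by generator, separately for each $N$. For $N=4$ this
uses a theorem on automorphisms of current algebras and a description of the
automorphisms of $\mathfrak{sl}_2(S)$, and the resulting maps must then be
checked against every bracket. Second, the forms are counted by faithfully
flat descent, a passage to the limit, and exact sequences involving the
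\'etale cohomology of tori and the Brauer group. Third, the centroid of each
loop algebra is determined. Chang \cite{Ch} made the first part more
transparent for $N=4$ by writing the brackets in terms of $2\times2$
matrices, while keeping the theorem on current algebras, the automorphisms of
$\mathfrak{sl}_2(S)$, and the check of the brackets. Chang and Pianzola
\cite{CP} carried out the same three-part program for $N=1,2,3$.

We use Chang's matrices, so that the odd generators $G(u)$ are indexed by the
elements $u$ of an associative algebra $U$ with identity $I$. The point is to
ask only what an automorphism does to $G(I)$. The Cayley-Hamilton identity
forces the image to be of the form $G(Y)$, and one more product gives
$\det Y=1$. Exponentials of currents move $G(Y)$ back to $G(I)$, and the
stabilizer of $G(I)$ is the group $H$ of $k$-algebra automorphisms of $U$.
Hence $\Aut(\A\ot S)$ is a semidirect product $K\rtimes H$, as follows.

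\begin{center}
Table 1\\[2mm]
\begin{tabular}{c|c|c|c}
$N$ & $U$ & $K$ & $H$\\ \hline
$2$ & $k\times k$ & $S^\times$ & $\Z/2\Z$\\
$4$ & $M_2(k)$ & $\SL_2(S)$ & $\PGL_2(k)$
\end{tabular}
\end{center}

\noindent The classifying group $H$ now appears as a factor, so no central
quotient has to be analyzed. The $K$-part of a twist is removed by a change
of basis, and the $H$-part is the invariant.

Beyond linear algebra we use three textbook facts: submodules of free modules
over a principal ideal domain are free; $\SL_2$ of a Euclidean ring is
generated by elementary matrices; and automorphisms of $M_2(k)$ are inner.
The general theory over arbitrary differential rings in \cite{KLP,CP,Ch} is
neither used nor reproved.

Several ideas are borrowed, although every step is proved here. Removing
inner twists by $t$-dependent transformations goes back to \cite{SS}. The
automorphisms $\theta_Y$ below occur in \cite{KLP} and \cite[Lemma 3.1]{Ch};
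we construct them by the standard device of exponentiating a $0$-product.
Step 1 of Theorem \ref{aut} is a leading coefficient argument found in
\cite{KLP,CP,Ch}, and the bracket with $L$ is already used to detect
constants in \cite{KLP,Ch}. Section \ref{forms} is classical Galois descent
and Hilbert's Theorem 90, whose relevance to $\SL_2$ is noted in
\cite[\S3.3]{KLP}. Section \ref{centroid} adapts the centroid trick of
\cite[\S\S2.4, 3.3]{KLP}, but examines one operator in place of the whole
centroid.

\bigskip

\noindent{\bf Notation:} The field $k$ is algebraically closed of
characteristic zero. Choose primitive $m$th roots of unity $\xi_m$ with
$\xi_{\ell m}^\ell=\xi_m$, and put $e(i/m)=\xi_m^i$. Then $e$ identifies
$\Q/\Z$ with the group of roots of unity in $k$. The letter $q$ always
denotes a rational number. We set
\[
R=k[t^{\pm1}],\qquad S_m=k[t^{\pm1/m}],\qquad
S=\bigcup_m S_m=\bigoplus_{0\le q<1}Rt^q ,
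\]
and write $s'=ds/dt$. (The ring $S$ is called $\widehat S$ in \cite{KLP}.)
The units of $S$ are the monomials $ct^q$ with $c\in k^\times$. The
$k$-automorphism $\gamma$ of $S$ given by $\gamma(t^q)=e(q)t^q$ commutes with
$d/dt$, and the fixed ring of $\gamma^m$ is $S_m$. Both $\gamma$ and $d/dt$
act on matrices entrywise. Matrix units are denoted $E_{ij}$.

\section{Conformal superalgebras and their forms}

In this section $\A$ is any conformal superalgebra over $k$, and $D$ is one
of the rings $k$, $R$, $S$.

\subsection{Differential conformal superalgebras}

\begin{definition}[\cite{KLP}]
A {\em $D$-conformal superalgebra} is a $\Z/2\Z$-graded $D$-module $\B$ with
an even $k$-linear operator $\p$ and a $k$-bilinear bracket
$\lb ab=\sum_{n\ge0}\frac{\lambda^n}{n!}a_{(n)}b\in\B[\lambda]$ such that,
for $a,b\in\B$ and $r\in D$,
\begin{itemize}
\item[(C1)] $\lb{\p a}{b}=-\lambda\lb ab$ and
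$\lb{a}{\p b}=(\p+\lambda)\lb ab$;
\item[(C2)] $\p(ra)=r\p a+r'a$;
\item[(C3)] $a_{(n)}(rb)=r(a_{(n)}b)$ and
$(ra)_{(n)}b=\sum_{j\ge0}\frac1{j!}\frac{d^jr}{dt^j}\,(a_{(n+j)}b)$.
\end{itemize}
Homomorphisms are even $D$-linear maps preserving $\p$ and the bracket.
\end{definition}

Rules (C2) and (C3) extend $\p$ and the bracket uniquely from $\B$ to
$\B\ot_DS$, making it an $S$-conformal superalgebra. By the same rules, the
$S$-linear extension of a homomorphism from $\B$ to an $S$-conformal
superalgebra is a homomorphism. The map $1\ot\gamma$, again denoted $\gamma$,
preserves $\p$ and the bracket of $\B\ot_DS$. We put $\A_S=\A\ot_kS$, write
$sa$ for $a\ot s$, and let $\Aut(\A_S)$ be the group of $S$-conformal
automorphisms of $\A_S$.

One calls $\A$ {\em Lie} if, for homogeneous $a,b$ and
$\epsilon=(-1)^{|a||b|}$,
\[
\lb ab=-\epsilon\,[b_{-\lambda-\p}\,a],\qquad
[a_\lambda[b_\mu c]]=[\lb ab_{\lambda+\mu}c]+\epsilon\,[b_\mu\lb ac].
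\]
These are skew-symmetry and the Jacobi identity \cite{K}. The Jacobi identity
passes to $\A_S$. Indeed, by (C3) the identity for $ra,sb,c$ is obtained from
the one for $a,b,c$ by substituting $\lambda+\delta_1$ and $\mu+\delta_2$ for
$\lambda$ and $\mu$ and applying the result to $rs$, where $\delta_1$
differentiates $r$ and $\delta_2$ differentiates $s$. Thus, when $\A$ is Lie
and $a\in\A_S$ is even, $a_{(0)}$ is an $S$-linear derivation of the bracket
that commutes with $\p$.

\subsection{Forms split by $S$}\label{forms}

An {\em $S/R$-form} of $\A\ot_kR$, or simply a {\em form}, is an
$R$-conformal superalgebra $\B$ with $\B\ot_RS\cong\A_S$. The {\em twisted
loop algebra} of a finite order automorphism $\sigma$ of $\A$ is
\[
\Loop(\A,\sigma)=\bigoplus_{q}\,t^q\{a\in\A\mid\sigma a=e(q)a\}\subseteq\A_S .
\]

A {\em twist} of an $S$-module $M$ is an additive bijection $\tau:M\to M$,
all of whose orbits are finite, such that $\tau(sa)=\gamma(s)\tau(a)$. Its
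fixed points form an $R$-module $M^\tau$.

\begin{lemma}\label{descent}
For every twist $\tau$ of $M$, the multiplication map $M^\tau\ot_RS\to M$ is
bijective.
\end{lemma}

\begin{proof}
The map $\tau$ is $k$-linear with finite orbits, so $M$ is the direct sum of
its eigenspaces for the eigenvalues $e(q)$, $0\le q<1$. Multiplication by
$t^q$ maps $M^\tau$ bijectively onto the $e(q)$-eigenspace.
\end{proof}

A twist of $\A_S$ is {\em conformal} if it equals $\phi\gamma$ for some
$\phi\in\Aut(\A_S)$.

\begin{proposition}\label{twists}
The map $\tau\mapsto\A_S^\tau$ induces a bijection from the
$\Aut(\A_S)$-conjugacy classes of conformal twists to the $R$-isomorphism
classes of forms. The loop algebra $\Loop(\A,\sigma)$ is the form attached to
$\sigma^{-1}\gamma$.
\end{proposition}

\begin{proof}
The fixed set $\A_S^\tau$ is an $R$-conformal subalgebra, and it is a form by
Lemma \ref{descent}. Conversely, a form $\B$ is the fixed set of $\gamma$ in
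$\B\ot_RS=\bigoplus_{0\le q<1}\B\ot t^q$, and an isomorphism
$\B\ot_RS\cong\A_S$ carries this $\gamma$ to a conformal twist.

Conjugate twists have isomorphic fixed algebras. In the other direction,
Lemma \ref{descent} extends an $R$-isomorphism
$\A_S^{\tau_1}\to\A_S^{\tau_2}$ to some $\phi\in\Aut(\A_S)$. The semilinear
maps $\phi\tau_1$ and $\tau_2\phi$ agree on $\A_S^{\tau_1}$, and hence
everywhere. The last assertion is immediate from the definition of
$\Loop(\A,\sigma)$.
\end{proof}

\begin{lemma}\label{ninety}
If $Z\in\SL_2(S)$ and $Z\gamma(Z)\cdots\gamma^{n-1}(Z)=I$ for some $n\ge1$,
then $Z=Q\gamma(Q)^{-1}$ for some $Q\in\SL_2(S)$.
\end{lemma}

\begin{proof}
The map $\tau:v\mapsto Z\gamma(v)$ of $S^2$ satisfies $\tau^n=\gamma^n$. So
it is a twist, and its fixed module lies in the free $R$-module $S_n^2$ and
is therefore free. By Lemma \ref{descent}, an $R$-basis of the fixed module
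is an $S$-basis of $S^2$. Its vectors are the columns of a matrix
$Q\in\GL_2(S)$ with $Z\gamma(Q)=Q$. The unit $\det Q$ is fixed by $\gamma$,
so we may divide the first column by it.
\end{proof}

\section{The $N=2$ and $N=4$ conformal superalgebras}

From now on $\A$ is one of these two algebras. We treat them together.

\subsection{Generators and relations}

Let $U=M_2(k)$ if $N=4$, and let $U$ be the subalgebra of diagonal matrices
if $N=2$. Then $U=kI\oplus\fg$, where $\fg$ is the traceless part. Put
$u^\dagger=\tr(u)I-u$, so that $uu^\dagger=\det(u)I$. The Lie conformal
superalgebra $\A$ is the free $k[\p]$-module on
\[
V=kL\oplus J(\fg)\oplus G(U).
\]
Here $L$ is even, $J(\fg)$ is an even copy of $\fg$, and $G(U)$ is an odd
copy of $U$. The three summands have {\em weights} $\Delta=2,1,\frac32$
respectively. The bracket is determined by skew-symmetry and
\begin{gather}
\lb La=(\p+\Delta\lambda)a\qquad(a\in V\text{ of weight }\Delta),\label{L}\\
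\lb{J(x)}{J(y)}=J(xy-yx),\qquad\lb{J(x)}{G(u)}=G(xu),\label{J}\\
\lb{G(u)}{G(v)}=2\tr(uv^\dagger)L+(\p+2\lambda)J(uv^\dagger-vu^\dagger).
\label{G}
\end{gather}

For $N=4$ this is the presentation in \cite[\S2]{Ch}. The generators of
\cite[\S3.3]{KLP} are
\[
J^s=J(\sigma^s/2),\quad G^1=G(E_{22}),\quad G^2=-G(E_{12}),\quad
\overline G{}^{\,b}=G(E_{b1}),
\]
and the relations agree because the Pauli matrices satisfy
$\sum_s\sigma^s_{ab}\sigma^s=2E_{ba}-\delta_{ab}I$. For $N=2$ the generators
of \cite[\S3.2]{KLP} are $J=J(h)$, $G^+=G(E_{11})/\sqrt2$ and
$G^-=G(E_{22})/\sqrt2$, where
\[
h=\diag(1,-1).
\]

A subscript $S$ denotes $-\ot_kS$, and we extend $J$ and $G$ by
$S$-linearity. By (C2), for $a\in V$ the elements $\p^i(sa)$ and $s\p^ia$
differ by terms of lower degree in $\p$. Hence
\begin{equation}\label{free}
\A_S\cong k[\p]\ot_kV_S\quad\text{as a $k[\p]$-module.}
\end{equation}
By (C3), formulas (\ref{J}) remain valid for $x,y\in\fg_S$ and $u\in U_S$,
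while (\ref{G}) gives
\begin{equation}\label{square}
G(u)_{(0)}G(u)=4\det(u)L+2J\big(u'u^\dagger-u(u')^\dagger\big)
\qquad(u\in U_S).
\end{equation}
In particular $G(I)_{(0)}G(I)=4L$. Also $G(x)_{(1)}G(I)=4J(x)$ for $x\in\fg$.
So $G(U)$ generates $\A$, and {\em an automorphism of $\A_S$ is determined by
its values on $G(U)$}.

\begin{lemma}\label{primary}
If $a\in\A_S$ satisfies $\lb La=(\p+\Delta\lambda)a$ with
$\Delta\in\{2,1,\frac32\}$, then $a$ lies in the summand of $V$ of weight
$\Delta$.
\end{lemma}

\begin{proof}
We have $L_{(0)}=\p$ on $\A$, so $\p-L_{(0)}=1\ot\frac d{dt}$ on $\A_S$.
Setting $\lambda=0$ therefore shows that $a\in\A$. If $a$ has degree $n$ in
$\p$, then $\lb La$ has degree $n+1$ in $\lambda$, by (C1) and (\ref{L}),
since no weight is zero. Thus $a\in V$, and (\ref{L}) identifies its weight.
\end{proof}

\subsection{The automorphism group}

Define
\[
K=\{Y\in U_S\mid\det Y=1\},\qquad H=\Aut_{k\text{-alg}}(U).
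\]
If $N=4$, then $H=\PGL_2(k)$ acts by conjugation. If $N=2$, then
$H=\{1,\omega\}$, where $\omega$ exchanges the diagonal entries. Every
$\alpha\in H$ preserves the trace and so commutes with $\dagger$. It
therefore acts as an automorphism of $\A$ and of $\A_S$, by $L\mapsto L$,
$J(x)\mapsto J(\alpha x)$, $G(u)\mapsto G(\alpha u)$.

\begin{lemma}\label{gauge}
For each $Y\in K$ there is a unique $\theta_Y\in\Aut(\A_S)$ such that
$\theta_YG(u)=G(Yu)$ for all $u\in U_S$.
\end{lemma}

\begin{proof}
Only existence is at issue. Let $N=4$, and let $x=sE_{12}$ or $sE_{21}$ with
$s\in S$. The derivation $d=J(x)_{(0)}$ acts by
\[
G(u)\mapsto G(xu),\qquad J(y)\mapsto J(xy-yx),\qquad L\mapsto J(x').
\]
As $x^2=0$, it is nilpotent, and we can take $\theta_{I+x}=\exp d$. The
matrices $I+x$ generate $K=\SL_2(S)$, because each $S_m$ is Euclidean.
Composition now gives every $\theta_Y$.

If $Y$ is diagonal, then $\theta_Y$ and its inverse preserve the
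$S$-conformal subalgebra generated by the $G(u)$ with $u$ diagonal.
Restricting to it settles the case $N=2$.
\end{proof}

For $Y,Z\in K$ and $\alpha\in H$, evaluation on $G(U)$ shows that
\begin{equation}\label{rules}
\theta_Y\theta_Z=\theta_{YZ},\qquad
\alpha\theta_Y=\theta_{\alpha(Y)}\alpha,\qquad
\gamma\theta_Y=\theta_{\gamma(Y)}\gamma,\qquad
\gamma\alpha=\alpha\gamma .
\end{equation}

\begin{theorem}\label{aut}
Every $\phi\in\Aut(\A_S)$ is uniquely of the form $\theta_Y\alpha$ with
$Y\in K$ and $\alpha\in H$. Thus $\Aut(\A_S)=K\rtimes H$.
\end{theorem}

\begin{proof}
Uniqueness holds because $\theta_Y\alpha$ sends $G(I)$ to $G(Y)$. We prove
existence in four steps.

\medskip
{\em Step 1: $a=\phi J(h)$ lies in $C=k[\p]J(\fg_S)$.}

The subspace $C$ is an ideal of the even part of $\A_S$, and
$\lb{rL}{sL}-2rs\lambda L$ is independent of $\lambda$ for $r,s\in S$.
Suppose that $a\equiv\sum_{i=0}^n\p^i(s_iL)$ modulo $C$, with $s_n\ne0$. Then
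the coefficient of $\lambda^{2n+1}$ in $\lb aa$ is $2(-1)^ns_n^2L$ modulo
$C$. This is impossible, since $\lb aa=\phi\lb{J(h)}{J(h)}=0$.

\medskip
{\em Step 2: $\phi G(I)=G(Y)$ for some nonzero $Y\in U_S$.}

Write
\[
\phi J(h)=\sum_i\p^iJ(x_i),\qquad
\phi G(I)=\sum_i\p^iG(u_i),\qquad
\phi G(h)=\sum_i\p^iG(v_i),
\]
and form the matrix polynomials $x(\mu)=\sum_ix_i\mu^i$, and likewise
$u(\mu)$ and $v(\mu)$. Apply $\phi$ to the relations
$\lb{J(h)}{G(I)}=G(h)$ and $\lb{J(h)}{G(h)}=G(I)$. By (C1), (\ref{J}) and
(\ref{free}), in the independent variables $\mu=-\lambda$ and
$\nu=\p+\lambda$ we get
\[
x(\mu)u(\nu)=v(\mu+\nu),\qquad x(\mu)v(\nu)=u(\mu+\nu).
\]
Since $x(\mu)$ is a traceless $2\times2$ matrix, its square is a scalar
$p(\mu)\in S[\mu]$. Hence
\[
p(\mu)u(\nu)=x(\mu)v(\mu+\nu)=u(2\mu+\nu).
\]
As $u\ne0$, the leading coefficients in $\nu$ give $p=1$. Then
$u(\nu)=u(2\mu+\nu)$, so $u$ has degree zero. Take $Y=u_0$.

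\medskip
{\em Step 3: $\det Y=1$.}

By (\ref{square}), $\phi L=\frac14G(Y)_{(0)}G(Y)$ lies in
$\det(Y)L+J(\fg_S)$. The $1$-product of $J(\fg_S)$ with $G(Y)$ is zero.
Applying $\phi$ to $L_{(1)}G(I)=\frac32G(I)$ thus yields
$\frac32\det(Y)G(Y)=\frac32G(Y)$.

\medskip
{\em Step 4: $\psi=\theta_Y^{-1}\phi$ belongs to $H$.}

The automorphism $\psi$ fixes $G(I)$, and hence $L$. By Lemma \ref{primary},
$\psi$ and $\psi^{-1}$ preserve $G(U)$ and $J(\fg)$. So
$\psi G(u)=G(\alpha u)$ and $\psi J(x)=J(\beta x)$ for $k$-linear bijections
$\alpha$ of $U$ and $\beta$ of $\fg$, with $\alpha(I)=I$. By (\ref{J}),
$\alpha(xu)=\beta(x)\alpha(u)$. Taking $u=I$ shows that $\beta=\alpha$ on
$\fg$. Since $U=kI\oplus\fg$, the map $\alpha$ is multiplicative. Hence
$\alpha\in H$ and $\psi=\alpha$.
\end{proof}

\begin{remark}
For $N=4$, Theorem \ref{aut} says that the automorphisms are the maps
$G(u)\mapsto G(ZuX^{-1})$ with $Z\in\SL_2(S)$ and $X\in\SL_2(k)$. This
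recovers the group $\big(\SL_2(S)\times\SL_2(k)\big)/\pm(I,I)$ of \cite{KLP}.
\end{remark}

\section{Forms of the $N=2$ and $N=4$ conformal superalgebras}

We first classify the forms over $R$, and then show that no two classes merge
over $k$.

\subsection{Reduction to constant twists}

\begin{proposition}\label{normal}
Let $\tau=\theta_Y\alpha\gamma$ be a conformal twist, with $Y\in K$ and
$\alpha\in H$. Then $\alpha$ has finite order and $\tau$ is conjugate to
$\alpha\gamma$. For $\alpha_1,\alpha_2\in H$, the maps $\alpha_1\gamma$ and
$\alpha_2\gamma$ are conjugate under $\Aut(\A_S)$ if and only if $\alpha_1$
and $\alpha_2$ are conjugate in $H$.
\end{proposition}

\begin{proof}
By (\ref{rules}), $\tau^n=\theta_{Y_n}\alpha^n\gamma^n$, where
\[
Y_n=Y\cdot(\alpha\gamma)(Y)\cdots(\alpha\gamma)^{n-1}(Y).
\]
Choose $n\ge1$ such that $\tau^n$ fixes a basis of $G(U)$. As $\gamma$ also
fixes this basis, $Y_n=I$ and $\alpha^n=1$. By (\ref{rules}) again, we shall
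have $\tau=\theta_P(\alpha\gamma)\theta_P^{-1}$ once we find $P\in K$ with
\begin{equation}\label{cob}
Y=P\cdot(\alpha\gamma)(P)^{-1}.
\end{equation}

{\em Case $N=2$.} Write $Y=\diag(s,s^{-1})$, and try $P=\diag(r,r^{-1})$ with
$r=ct^q$. If $\alpha=1$, then (\ref{cob}) reads $s=r/\gamma(r)=e(-q)$. This
is solvable, since $Y_n=I$ forces the monomial $s$ to be a root of unity. If
$\alpha=\omega$, then (\ref{cob}) reads $s=r\gamma(r)=c^2e(q)t^{2q}$, which
is solvable for every unit $s$.

{\em Case $N=4$.} Write $\alpha(u)=XuX^{-1}$ with $X\in\SL_2(k)$. Doubling
$n$ if necessary, we have $X^n=I$. Lemma \ref{ninety} applies to $Z=X$, and
also to $Z=YX$, for which the product in its hypothesis is $Y_nX^n=I$. Thus
$X=Q_0\gamma(Q_0)^{-1}$ and $YX=Q_1\gamma(Q_1)^{-1}$ with $Q_0,Q_1\in K$. The
matrix $P=Q_1Q_0^{-1}$ satisfies $PX\gamma(P)^{-1}=YX$, which is (\ref{cob}).

Finally, by (\ref{rules}), conjugating $\alpha_1\gamma$ by $\theta_P\beta$,
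with $P\in K$ and $\beta\in H$, gives
$\theta_Z(\beta\alpha_1\beta^{-1})\gamma$ for some $Z\in K$, and $Z=I$ when
$P=I$. The last assertion now follows from Theorem \ref{aut}.
\end{proof}

\subsection{From $k$-isomorphism to $R$-isomorphism}\label{centroid}

\begin{proposition}\label{rigid}
Every $k$-conformal isomorphism $f:\B\to\B_1$ between forms is $R$-linear.
\end{proposition}

\begin{proof}
By Propositions \ref{twists} and \ref{normal}, we may assume that
$\B=\Loop(\A,\alpha)$ with $\alpha\in H$. Then $\B$ is a free $R$-module
containing $L$. Since $\alpha$ preserves the three summands of $V$,
(\ref{free}) shows that $\B$ is generated over $k[\p]$ by those of its
elements that have the form $b=t^qa$, with $a\in V$ of some weight $\Delta$.
For these elements, (\ref{L}), skew-symmetry in $\A$ and (C3) give
$b_{(1)}L=\Delta b$.

Consider the operator $\chi=f^{-1}tf-t$ on $\B$. It commutes with $\p$,
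because $\p t-t\p=1$ on both algebras. By (C3), it commutes with $b_{(n)}$
for all $b\in\B$ and all $n$. Hence $\lb{L}{\chi L}=(\p+2\lambda)\chi L$, and
Lemma \ref{primary} gives $\chi L=cL$ with $c\in k$. For each generator $b$
above,
\[
\Delta\,\chi b=\chi(b_{(1)}L)=b_{(1)}(cL)=c\Delta b .
\]
Thus $\chi=c$, that is, $f^{-1}tf=t+c$. In particular $t+c$ acts bijectively
on a nonzero free $R$-module, so it is a unit of $R$ and $c=0$. Therefore $f$
commutes with $t$, and so with $R$.
\end{proof}

\subsection{The classification}

\begin{theorem}[Kac, Lau and Pianzola]\label{main}
Let $\A$ be the $N=2$ or the $N=4$ conformal superalgebra, and let $H$ be
$\{1,\omega\}$ or $\PGL_2(k)$ respectively. The map
$\alpha\mapsto\Loop(\A,\alpha)$ induces a bijection from the set of conjugacy
classes of elements of finite order in $H$ onto each of the following sets:
\begin{itemize}
\item[\rm(i)] the twisted loop algebras of $\A$, up to $R$-isomorphism;
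\item[\rm(ii)] the twisted loop algebras of $\A$, up to $k$-isomorphism;
\item[\rm(iii)] the $S/R$-forms of $\A\ot_kR$, up to $R$-isomorphism.
\end{itemize}
\end{theorem}

\begin{proof}
Since $\Loop(\A,\alpha)$ is the fixed algebra of $\alpha^{-1}\gamma$,
Propositions \ref{twists} and \ref{normal} give the bijection onto (iii).
Every twisted loop algebra is a form, so we also get the bijection onto (i).
The sets (i) and (ii) coincide by Proposition \ref{rigid}.
\end{proof}

\begin{corollary}
Up to isomorphism over $k$ or over $R$, the $N=2$ algebra has exactly two
forms, $\Loop(\A,1)$ and $\Loop(\A,\omega)$. The $N=4$ algebra has infinitely
many, one for each set $\{\zeta,\zeta^{-1}\}$ with $\zeta$ a root of unity.
\end{corollary}

\begin{proof}
An element of finite order in $\PGL_2(k)$ is conjugate to the class of
$\diag(\zeta,1)$ for a root of unity $\zeta$ that is unique up to inversion.
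\end{proof}

\begin{remark}
The statement on central extensions at the end of \cite{KLP} follows as well.
Each $\Loop(\A,\alpha)$ with $\alpha\in H$ contains $L$, and $L_{(1)}$ is
diagonalizable on $\A_S$ with the nonzero eigenvalues $\Delta+i$, $i\ge0$.
So every form has zero centre, and is recovered from any central extension as
the quotient by the centre. Hence universal central extensions of two forms
are $k$-isomorphic exactly when the forms are.
\end{remark}

\end{document}
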